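\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[P\'olya's inequality for the Stokes and Lam\'e systems]{P\'olya's inequality for the Stokes and Lam\'e systems in cylinders}
\author{Claude}
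\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet eigenvalues of the Stokes and Lam\'e systems in a three-dimensional cylinder whose cross-section is an arbitrary simply connected domain of finite area. We prove that both counting functions stay below their Weyl terms at every energy, which is P\'olya's conjecture for these systems and domains. For the Stokes system the result holds in every dimension, on the product of a simply connected planar domain with any open set of finite measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be an open set of finite measure. We are interested in the eigenvalues of the Stokes system
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
&-\Delta u+\nabla q=\lambda u\quad\textrm{in }\Omega,\\
&\dv u=0\quad\textrm{in }\Omega,\\
&u|_{\partial\Omega}=0,
\end{aligned}
\right.
\end{equation}
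and in those of the Lam\'e system of isotropic elasticity
\begin{equation}\label{lame}
\left\{
\begin{aligned}
&-a\Delta u-(b-a)\nabla\dv u=\lambda u\quad\textrm{in }\Omega,\\
&u|_{\partial\Omega}=0.
\end{aligned}
\right.
\end{equation}
Here $a,b>0$ are the squares of the speeds of shear and pressure waves. Both problems are understood in the variational sense, \eqref{lame} in $H^1_0(\Omega;\C^d)$ and \eqref{stokes} in its divergence-free subspace. Let $N_S(\Lambda)$ and $N_L(\Lambda)$ be their numbers of eigenvalues less than $\Lambda$, counted with multiplicity. With $v_d$ the volume of the unit ball, the corresponding Weyl terms are
$$
W_S(\Lambda)=(d-1)\frac{v_d|\Omega|}{(2\pi)^d}\Lambda^{d/2},\qquad
W_L(\Lambda)=\Big(\frac{d-1}{a^{d/2}}+\frac1{b^{d/2}}\Big)\frac{v_d|\Omega|}{(2\pi)^d}\Lambda^{d/2}.
$$
The following is known.
\begin{itemize}
\item In regular bounded domains, $N_L\sim W_L$ and $N_S\sim W_S$ as $\Lambda\to\infty$ (H.~Weyl \cite{Weyl}, G.~M\'etivier \cite{Metivier}).
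\item If $\Omega$ tiles $\R^d$, the argument of G.~P\'olya \cite{Polya} applies to both systems and gives $N_S\le W_S$ and $N_L\le W_L$ for all $\Lambda>0$.
\item For general $\Omega$ there are estimates of Li--Yau type for sums of eigenvalues, see \cite{LP} for elasticity and \cite{Ilyin}, \cite{JY} for the Stokes system. The estimate of \cite{Ilyin} gives $N_S\le(1+2/d)^{d/2}W_S$.
\end{itemize}

For the scalar Dirichlet Laplacian, the assertion that the Weyl term is always an upper bound is P\'olya's conjecture. It was proved for balls by N.~Filonov, M.~Levitin, I.~Polterovich and D.~Sher \cite{FLPS}, and recently Q.~Tang and Z.~Wang obtained the following theorem (see also \cite{Baur}).

\begin{theorem}[\cite{TW}]\label{TWthm}
Let $\omega\subset\R^2$ be a bounded simply connected domain. For every $\Lambda>0$, the Dirichlet Laplacian of $\omega$ has fewer than $|\omega|\Lambda/4\pi$ eigenvalues in $(0,\Lambda]$.
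\end{theorem}

By a theorem of A.~Laptev \cite{Laptev}, based on separation of variables, the scalar inequality passes from $\omega$ to every product $\omega\times U$. This does not settle the question for \eqref{stokes} and \eqref{lame}, because the boundary condition couples the polarizations and the variables do not separate. In the plane, the Stokes eigenvalues lie above those of the scalar Laplacian \cite{Kelliher}, so Theorem \ref{TWthm} is enough for \eqref{stokes}. In a three-dimensional cylinder, comparison with the vector Laplacian gives only $N_S\le\frac32W_S$. We obtain the sharp constant for both systems.

\begin{theorem}\label{main}
Let $d\ge3$ and $\Omega=\omega\times U$, where $\omega\subset\R^2$ is a simply connected domain of finite area and $U\subset\R^{d-2}$ is an open set of finite measure.
\begin{enumerate}
\item $N_S(\Lambda)\le W_S(\Lambda)$ for all $\Lambda>0$.
\item If $U$ tiles $\R^{d-2}$ by the translations of a lattice, then $N_L(\Lambda)\le W_L(\Lambda)$ for all $a,b,\Lambda>0$.
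\end{enumerate}
In particular, in $\Omega=\omega\times(0,L)\subset\R^3$ we have
$$
N_S(\Lambda)\le\frac{|\Omega|}{3\pi^2}\Lambda^{3/2},\qquad
N_L(\Lambda)\le\frac{|\Omega|}{6\pi^2}\Big(\frac2{a^{3/2}}+\frac1{b^{3/2}}\Big)\Lambda^{3/2}.
$$
\end{theorem}

Thus the $k$-th Stokes eigenvalue of such a cylinder is at least $(3\pi^2k/|\Omega|)^{2/3}$ for every $k$, and Debye's formula is an upper bound for the number of modes of a clamped elastic cylinder. The constants are optimal by Weyl's law, and no regularity of $\partial\omega$ is needed. As far as we know, both inequalities are new even for the circular cylinder. We do not treat cross-sections with holes or general domains of $\R^d$; for the latter the scalar conjecture is still open.

The proof also counts the modes of an infinite waveguide at each axial frequency. Write $x=(x',x'')\in\R^2\times\R^{d-2}$.

\begin{corollary}\label{guide}
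Let $\omega$ be as in Theorem \ref{main} and $\eta\in\R^{d-2}$. The eigenvalue problem on $\omega$ obtained by inserting $u(x')e^{i\eta\cdot x''}$ in \eqref{lame} has at most
$$
f_\Lambda(\eta):=\frac{|\omega|}{4\pi}\Big((d-1)\Big(\frac\Lambda a-|\eta|^2\Big)_++\Big(\frac\Lambda b-|\eta|^2\Big)_+\Big)
$$
eigenvalues less than $\Lambda$.
\end{corollary}

We now outline the argument. We regard \eqref{stokes} and \eqref{lame} as systems on the cross-section. These systems differ from the Helmholtz equation in two ways: the axial frequency creates first order terms, and some waves are evanescent. The pressure in \eqref{stokes}, being harmonic, is evanescent at every axial frequency $\eta\neq0$. We first prove a P\'olya inequality for planar systems with arbitrary Hermitian first order terms, provided that the symbol is negative at the origin, which excludes evanescent waves (Theorem \ref{planar}). Next we remove the evanescent waves by lowering their speed, in a way depending on $\eta$, until they reach the threshold of propagation. This decreases the quadratic form and does not change the Weyl term. Finally we sum over the axial variables, by a trace inequality for the Stokes system and by periodization for the Lam\'e system.

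The planar step rests on an idea of \cite{TW}. There the Helmholtz equation is encoded by a unitary connection, built from the unilateral shift, whose curvature has rank one and whose flux is the Weyl term. We replace the shift by a pair of Wiener--Hopf operators. We also replace the study of eigenphase crossings in \cite{TW} by an integration by parts and an index count for a boundary condition of Atiyah--Patodi--Singer type \cite{APS}. Eigenvalues of Pauli operators were counted by such an index in \cite{FFGKS}. That the trace of a commutator is an area goes back to \cite{BS}, \cite{HH}, and this was applied to P\'olya's problem in \cite{Speciel}. We do not use Theorem \ref{TWthm} itself.

\section{Preliminaries}

\subsection{Notations}
Scalar products $\la\cdot,\cdot\ra$ are linear in the first argument. We write $|\cdot|$ for the norm of a vector, $\|\cdot\|$ for the norm in $L^2(\omega)$, and $\|\cdot\|_1$ for the trace norm. We put $D_j=-i\partial_j$ and $\overline\partial=\frac12(\partial_1+i\partial_2)$, and $\mathbb D$ is the unit disc. The number of negative eigenvalues of a Hermitian matrix $H$ is denoted by $\nu(H)$. Up to the end of Section \ref{seccount}, $x$ and $\xi$ are points of $\R^2$.

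\subsection{Quadratic symbols}
Consider $n\times n$ symbols with constant Hermitian coefficients
\begin{gather*}
Q(\xi)=A(\xi)+B(\xi)-C,\\
A(\xi)=A_{11}\xi_1^2+2A_{12}\xi_1\xi_2+A_{22}\xi_2^2,\qquad B(\xi)=B_1\xi_1+B_2\xi_2.
\end{gather*}
For $u\in H^1_0(\omega;\C^n)$, extended by zero, set
$$
Q[u]=\frac1{(2\pi)^2}\int_{\R^2}\la Q(\xi)\widehat u(\xi),\widehat u(\xi)\ra\,d\xi.
$$
Let $\nu(Q,\omega)$ be the supremum of the dimensions of the subspaces on which this form is negative definite. By density, it suffices to consider subspaces of $C_c^\infty(\omega;\C^n)$. We also put
$$
\vol(Q)=\int_{\R^2}\nu(Q(\xi))\,d\xi .
$$

\begin{definition}
The symbol $Q$ is admissible if $C>0$ and $A(\xi)>0$ for all $\xi\ne0$.
\end{definition}

Replacing $Q$ by $C^{-1/2}QC^{-1/2}$ changes neither $\nu(Q,\omega)$ nor $\vol(Q)$, so we may normalize $C=I$ when convenient. The next lemma is a case of the matrix Fej\'er--Riesz theorem. Its proof is recalled in Appendix A.

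\begin{lemma}\label{factor}
Let $Q$ be admissible and $\ell_2=A_{22}^{1/2}$. There is a matrix $P$ with spectrum in $\{\Im z>0\}$ such that
$$
A(\xi)=\ell(\xi)^*\ell(\xi),\qquad \ell(\xi):=\ell_2(\xi_2-P\xi_1).
$$
\end{lemma}

For $\xi\neq0$, the Hermitian matrix
$$
M(\xi)=M_1\xi_1+M_2\xi_2:=\begin{pmatrix}B(\xi)&\ell(\xi)^*\\ \ell(\xi)&0\end{pmatrix}
$$
is invertible, with
\begin{equation}\label{Minv}
M^{-1}=\begin{pmatrix}0&\ell^{-1}\\ (\ell^*)^{-1}&-(\ell^*)^{-1}B\ell^{-1}\end{pmatrix}.
\end{equation}

\begin{lemma}\label{volume}
If $Q$ is admissible, then
\begin{equation}\label{volformula}
\vol(Q)=\int_\R\tr\Big(A^{-1}C+\frac12(A^{-1}B)^2\Big)(1,p)\,dp .
\end{equation}
When $C=I$, this equals $\frac12\int_\R\tr M(1,p)^{-2}dp$.
\end{lemma}

\begin{proof}
Both sides of \eqref{volformula} are invariant under the normalization, so let $C=I$. For $\xi\ne0$ the form of $M(\xi)$ is non-degenerate and vanishes on $\{0\}\times\C^n$, hence $M(\xi)$ has exactly $n$ negative eigenvalues. The Schur complement of the lower right block of $I-M(\xi)$ is $-Q(\xi)$. Therefore $M(\xi)$ has $n+\nu(Q(\xi))$ eigenvalues less than $1$, and $\nu(Q(\xi))$ is the number of its eigenvalues in $(0,1)$. Write $\xi=s(1,p)$ with $s,p\in\R$, so that $d\xi=|s|\,ds\,dp$. An eigenvalue $\mu$ of $M(1,p)$ contributes $\int_{0<s\mu<1}|s|\,ds=\frac12\mu^{-2}$. Thus $\vol(Q)=\frac12\int\tr M(1,p)^{-2}dp$, and \eqref{Minv} gives $\tr M^{-2}=2\tr A^{-1}+\tr\big((A^{-1}B)^2\big)$.
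\end{proof}

\subsection{A boundary value problem for $\overline\partial$}
We say that $\omega$ is an analytic disc if $\omega=\varphi(\mathbb D)$, with $\varphi$ holomorphic and injective near $\overline{\mathbb D}$. Its boundary is parametrized by $x(\theta)=\varphi(e^{i\theta})$, and traces are regarded as functions of $\theta\in\R/2\pi\mathbb Z$.

\begin{lemma}\label{index}
Let $\omega$ be an analytic disc and let $h(\theta)$ be a smooth periodic family of Hermitian $r\times r$ matrices. There is a closed subspace $\mathcal X\subset H^1(\omega;\C^r)$ with the following properties.
\begin{enumerate}
\item $\int_0^{2\pi}\la(D_\theta+h)y,y\ra\,d\theta\le0$ for all $y\in\mathcal X$, the integral being the duality between $H^{-1/2}$ and $H^{1/2}$.
\item For every bounded matrix-valued function $g$ on $\omega$, the operator $\overline\partial+g:\mathcal X\to L^2(\omega;\C^r)$ is Fredholm, with index at least $-\frac1{2\pi}\int_0^{2\pi}\tr h\,d\theta$.
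\end{enumerate}
\end{lemma}

The proof is in Appendix B. It is through this lemma that simple connectivity enters.

\section{Main steps of the proof}

Theorem \ref{main} and Corollary \ref{guide} will be deduced in Sections \ref{secstokes} and \ref{seclame} from the following planar statement.

\begin{theorem}\label{planar}
Let $Q$ be admissible and let $\omega\subset\R^2$ be a simply connected domain of finite area. Then
$$
\nu(Q,\omega)\le\frac{|\omega|\vol(Q)}{(2\pi)^2}.
$$
\end{theorem}

If $\varphi:\mathbb D\to\omega$ is a Riemann map, every finite dimensional subspace of $C_c^\infty(\omega;\C^n)$ is supported in $\varphi(\rho\mathbb D)$ for some $\rho<1$. So we may assume, up to the end of Section \ref{seccount}, that $\omega$ is an analytic disc.

Given bounded self-adjoint operators $T=(T_1,T_2)$ on a Hilbert space $\HH$ and $v\in C^\infty(\overline\omega;\HH)$, define the boundary form
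$$
\beta_T(v)=\oint_{\partial\omega}\sum_{j=1}^2\Re\la(D_j-T_j)v,v\ra\,dx_j .
$$
The first step associates to $Q$ a connection $D_j-T_j$ and an energy inequality.

\begin{proposition}\label{connection}
Let $Q$ be admissible. There exist a Hilbert space $\HH$, bounded self-adjoint operators $T_1,T_2$ on $\HH$ and linear maps $\gamma_1,\gamma_2:\C^n\to\HH$ such that:
\begin{enumerate}
\item The curvature $F=i[T_1,T_2]$ has finite rank and $\tr F=\vol(Q)/2\pi$.
\item For $u\in C_c^\infty(\omega;\C^n)$, $v\in C^\infty(\overline\omega;\HH)$ and $Y_j=(D_j-T_j)v-\gamma_ju$,
\begin{equation}\label{energy}
\|Y_1\|^2+\|Y_2\|^2\le\|Y_2-iY_1\|^2+Q[u]+\beta_T(v).
\end{equation}
\end{enumerate}
\end{proposition}

If $Q$ is negative on too large a space, one can make the last two terms of \eqref{energy} non-positive and the term $Y_2-iY_1$ negligible, which leads to a contradiction. This is the second step.

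\begin{proposition}\label{count}
With the notations of Proposition \ref{connection}, $\nu(Q,\omega)\le|\omega|\tr F/2\pi$.
\end{proposition}

The two propositions together give Theorem \ref{planar}.

\section{Construction of the connection}

In this section we prove Proposition \ref{connection}, with the normalization $C=I$.

\subsection{Two Wiener--Hopf operators}
Let $\wt\HH=L^2((-\infty,0);\C^{2n})$. Its elements $f=(f_1,f_2)$, where $f_1,f_2$ take values in $\C^n$, are extended by zero to $t>0$. The matrices $M(1,p)^{-1}$ and $pM(1,p)^{-1}$ are Hermitian, and they are bounded for $p\in\R$ since $M_2$ is invertible. Hence the equation
\begin{equation}\label{ode}
M_1w+M_2D_tw=f\quad\textrm{on }\R
\end{equation}
has a unique solution $w=(w_1,w_2)\in H^1(\R;\C^{2n})$. We define
$$
\wt T_1f=w|_{t<0},\qquad\wt T_2f=(D_tw)|_{t<0},\qquad\sigma f=w_1(0)\in\C^n.
$$
The operators $\wt T_j$ are compressions of bounded Hermitian Fourier multipliers, so they are bounded and self-adjoint. The second row of \eqref{ode} reads $\ell_2(D_t-P)w_1=f_2$, which gives
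\begin{equation}\label{sigma}
\sigma f=i\int_{-\infty}^0e^{-itP}\ell_2^{-1}f_2(t)\,dt .
\end{equation}
Consequently
$$
G:=\sigma\sigma^*=\int_0^\infty e^{itP}\ell_2^{-2}e^{-itP^*}dt>0,
$$
and $\sigma$ is onto. Integrating the $t$-derivative of the integrand, we find
\begin{equation}\label{lyap}
-i(PG-GP^*)=\ell_2^{-2}.
\end{equation}

\begin{lemma}\label{algebra}
There is an $n\times n$ matrix $X$ such that $w_2(0)=X\sigma f$ for all $f\in\wt\HH$. Moreover, with $\wt F=i[\wt T_1,\wt T_2]$,
\begin{gather}
Q(\xi)=(\ell(\xi)-X)^*(\ell(\xi)-X)-I-X^*X,\label{square}\\
\ell_2(\sigma\wt T_2-P\sigma\wt T_1)=X\sigma,\label{intertwine}\\
\la\wt Ff,f\ra=|\sigma f|^2+|X\sigma f|^2,\qquad\tr\wt F=\frac{\vol(Q)}{2\pi}.\label{curv}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $\sigma f=0$. Then $w_1=0$ for $t>0$, and the first row of \eqref{ode} becomes $(D_t-P^*)\ell_2w_2=0$ there. Non-zero solutions of this equation grow exponentially, so $w_2(0)=0$. This proves the existence of $X$.

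For $t>0$, both $w$ and $D_tw=-M_2^{-1}M_1w$ are solutions of the homogeneous equation which tend to zero at infinity. For two such solutions $z,\wt z$,
$$
\frac d{dt}\la M_2z,\wt z\ra=\la-iM_1z,\wt z\ra+\la z,-iM_1\wt z\ra=0,
$$
hence $\la M_2z,\wt z\ra=0$. Taking $\wt z=w$, and $z=w$ or $z=D_tw$, we get $\la M_jw(0),w(0)\ra=0$ for $j=1,2$. Since $w(0)=(\sigma f,X\sigma f)$ and $\sigma$ is onto, this means that $B(\xi)+\ell(\xi)^*X+X^*\ell(\xi)=0$, which is \eqref{square}.

From \eqref{sigma} and an integration by parts,
$$
\sigma\wt T_2f=\int_{-\infty}^0e^{-itP}\ell_2^{-1}\partial_tw_2\,dt=\ell_2^{-1}w_2(0)+P\sigma\wt T_1f,
$$
which is \eqref{intertwine}. Next,
$$
\la\wt Ff,f\ra=-2\Im\la\wt T_2f,\wt T_1f\ra=2\Re\int_{-\infty}^0\la\partial_tw,w\ra\,dt=|w(0)|^2 .
$$
This is the first identity in \eqref{curv}, and it shows that $\wt F$ has finite rank. Finally, $w(0)=\int_{-\infty}^0k(-t)f(t)\,dt$, where $k$ is the inverse Fourier transform of $M(1,p)^{-1}$. Since $k(-t)=k(t)^*$, Plancherel's formula and Lemma \ref{volume} give
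$$
\tr\wt F=\int_0^\infty\tr(kk^*)\,dt=\frac1{4\pi}\int_\R\tr M(1,p)^{-2}dp=\frac{\vol(Q)}{2\pi}.\qedhere
$$
\end{proof}

\begin{lemma}\label{pointwise}
For all $z_1,z_2\in\C^n$, we have $2\Im\la G^{-1}z_2,z_1\ra\ge-|\ell_2(z_2-Pz_1)|^2$.
\end{lemma}

\begin{proof}
Write $z_1=Gc$ and $z_2=PGc+\ell_2^{-1}z$. By \eqref{lyap}, the left hand side equals
$$
2\Im\la PGc,c\ra+2\Im\la z,\ell_2^{-1}c\ra=|\ell_2^{-1}c|^2+2\Im\la z,\ell_2^{-1}c\ra\ge-|z|^2.\qedhere
$$
\end{proof}

\subsection{The energy inequality}

\begin{proof}[Proof of Proposition \ref{connection}]
Let $\HH=\ker\sigma$ and $\iota=\sigma^*G^{-1}$. Then $\sigma\iota=I$, and $\Pi=I-\iota\sigma$ is the orthogonal projection of $\wt\HH$ onto $\HH$. Put
$$
T_j=\Pi\wt T_j|_\HH,\qquad\gamma_j=\Pi\wt T_j\iota .
$$
The operators $\wt T_j$ and $T_j\oplus0$ differ by finite rank. Hence $\wt F-F\oplus0$ is a sum of commutators of a bounded operator with a finite rank operator. It has finite rank and trace zero, so (1) follows from \eqref{curv}.

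To prove (2), set $V=\iota u+v$ and $Z_j=(D_j-\wt T_j)V$. Using $\partial_j=iD_j$, we compute
\begin{align*}
\partial_1\Re\la Z_2,V\ra-\partial_2\Re\la Z_1,V\ra
&=2\Im\big(\la D_2V,D_1V\ra-\la\wt T_2V,D_1V\ra-\la D_2V,\wt T_1V\ra\big)\\
&=2\Im\la Z_2,Z_1\ra+\la\wt FV,V\ra .
\end{align*}
We have $\sigma V=u$ in $\omega$, and $V=v$ near $\partial\omega$. Green's formula and \eqref{curv} therefore give
\begin{equation}\label{green}
\beta_T(v)=\int_\omega\big(2\Im\la Z_2,Z_1\ra+|u|^2+|Xu|^2\big)dx .
\end{equation}
Since $\Pi Z_j=Y_j$,
$$
\la Z_2,Z_1\ra=\la Y_2,Y_1\ra+\la G^{-1}\sigma Z_2,\sigma Z_1\ra .
$$
By \eqref{intertwine}, $\ell_2(\sigma Z_2-P\sigma Z_1)=\ell(D)u-Xu$, an expression in which $v$ does not appear. Thus \eqref{green}, Lemma \ref{pointwise} and \eqref{square} yield
\begin{align*}
\beta_T(v)&\ge\int_\omega2\Im\la Y_2,Y_1\ra\,dx-\|\ell(D)u-Xu\|^2+\|u\|^2+\|Xu\|^2\\
&=\int_\omega2\Im\la Y_2,Y_1\ra\,dx-Q[u].
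\end{align*}
This is \eqref{energy}, because $2\Im\la Y_2,Y_1\ra=|Y_1|^2+|Y_2|^2-|Y_2-iY_1|^2$.
\end{proof}

\section{Counting negative directions}\label{seccount}

We now prove Proposition \ref{count}. Lemma \ref{index} applies only to functions with values in a finite dimensional space. Compressing $T_1,T_2$ directly would lose the flux, since a commutator of matrices has trace zero. We therefore pass to the radial gauge before truncating.

\subsection{Radial gauge and truncation}
Write $x\cdot T=x_1T_1+x_2T_2$ and
$$
\Xi(x)=\int_0^1s\,e^{-isx\cdot T}Fe^{isx\cdot T}ds,\qquad\alpha_1=-x_2\Xi,\quad\alpha_2=x_1\Xi .
$$
The operator $\Xi(x)$ is self-adjoint and of trace class, with $\tr\Xi(x)=\frac12\tr F$.

\begin{lemma}\label{gauge}
$(D_j-T_j)(e^{ix\cdot T}y)=e^{ix\cdot T}(D_j+\alpha_j)y$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $T_j(s)=e^{-isx\cdot T}T_je^{isx\cdot T}$. By Duhamel's formula, $e^{-ix\cdot T}D_j(e^{ix\cdot T})=\int_0^1T_j(s)\,ds$. Hence the identity holds with $\alpha_j$ replaced by
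$$
\int_0^1T_j(s)\,ds-T_j(1)=-\int_0^1s\,T_j'(s)\,ds .
$$
It remains to note that $i[T_1,x\cdot T]=x_2F$ and $i[T_2,x\cdot T]=-x_1F$.
\end{proof}

Let $\HH_0$ be the finite dimensional space spanned by the ranges of $F,\gamma_1,\gamma_2$. Let $\HH_m$ be the span of its images under all products of at most $m$ factors $T_1,T_2$, and let $\Pi_m$ be the orthogonal projection onto $\HH_m$. Choose $\rho\geq1$ larger than the operator norm of $x\cdot T$ for all $x\in\overline\omega$, and put $\delta_m=\rho^{m+1}/(m+1)!$. Since $\dim\HH_m\le2^{m+1}\dim\HH_0$,
\begin{equation}\label{small}
\delta_m\to0,\qquad\delta_m\dim\HH_m\to0\qquad(m\to\infty).
\end{equation}
By Taylor's formula, for $x\in\overline\omega$, $0\le s\le1$ and $z\in\HH_0$,
\begin{equation}\label{taylor}
|(I-\Pi_m)e^{-isx\cdot T}z|\le\delta_m|z|,\qquad\textrm{hence}\qquad\|(I-\Pi_m)\Xi(x)\|_1\le\delta_m\|F\|_1 .
\end{equation}

\subsection{The index argument}

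\begin{proof}[Proof of Proposition \ref{count}]
Assume by contradiction that there are a finite dimensional space $E\subset C_c^\infty(\omega;\C^n)$ and $c_0>0$ with
$$
Q[u]\le-c_0\|u\|^2\ \textrm{ on }E,\qquad\dim E>\frac{|\omega|\tr F}{2\pi}.
$$
The constants $c_1,c_2,\dots$ below do not depend on $m$. On $\HH_m$, consider the Hermitian matrices
$$
h_m(\theta)=(x_1\dot x_2-x_2\dot x_1)\,\Pi_m\Xi(x)\Pi_m+\delta_mI,\qquad x=x(\theta).
$$
Since $\oint_{\partial\omega}(x_1dx_2-x_2dx_1)=2|\omega|$, \eqref{small} and \eqref{taylor} imply
\begin{equation}\label{flux}
\int_0^{2\pi}\tr h_m\,d\theta\longrightarrow|\omega|\tr F .
\end{equation}
Let $\mathcal X_m\subset H^1(\omega;\HH_m)$ be the space associated to $h_m$ by Lemma \ref{index}. For $(u,y)\in E\times\mathcal X_m$, put $v=e^{ix\cdot T}y$ and define $Y_j$ as in Proposition \ref{connection}. Approximating $y$ in $H^1$ by smooth functions, we see that \eqref{energy} still holds. By Lemma \ref{gauge} and Lemma \ref{index} (1),
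\begin{equation}\label{bdry}
\beta_T(v)=\int_0^{2\pi}\la(D_\theta+h_m-\delta_m)y,y\ra\,d\theta\le-\delta_m\int_0^{2\pi}|v|^2d\theta .
\end{equation}
Also
\begin{equation}\label{residual}
e^{-ix\cdot T}(Y_2-iY_1)=-2\overline\partial y+(\alpha_2-i\alpha_1)y-e^{-ix\cdot T}(\gamma_2-i\gamma_1)u .
\end{equation}
By Lemma \ref{index} (2), the operator
$$
E\times\mathcal X_m\to L^2(\omega;\HH_m),\qquad(u,y)\mapsto\Pi_me^{-ix\cdot T}(Y_2-iY_1),
$$
is Fredholm, of index at least $\dim E-\frac1{2\pi}\int_0^{2\pi}\tr h_m\,d\theta$. By \eqref{flux} this is positive for large $m$, and we choose $(u,y)\ne0$ in the kernel.

For this pair, the right hand side of \eqref{residual} equals its image under $I-\Pi_m$, which annihilates $\overline\partial y$. Hence $|Y_2-iY_1|\le c_1\delta_m(|u|+|v|)$ by \eqref{taylor}. Inserting this and \eqref{bdry} in \eqref{energy}, we obtain
\begin{equation}\label{last}
\|Y_1\|^2+\|Y_2\|^2+c_0\|u\|^2+\delta_m\int_0^{2\pi}|v|^2d\theta\le c_2\delta_m^2\big(\|u\|^2+\|v\|^2\big).
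\end{equation}
Since $T_j$ is self-adjoint, $\partial_j|v|^2=2\Re\la i(D_j-T_j)v,v\ra$, so that $|\partial_j|v||\le|Y_j|+|\gamma_ju|$ almost everywhere. The Friedrichs inequality for the scalar function $|v|$ gives
$$
\|v\|^2\le c_3\Big(\|Y_1\|^2+\|Y_2\|^2+\|u\|^2+\int_0^{2\pi}|v|^2d\theta\Big).
$$
When $\delta_m\le1$, this and \eqref{last} imply $\|u\|^2+\|v\|^2\le c_4\delta_m(\|u\|^2+\|v\|^2)$. For large $m$ we get $u=0$ and $v=0$, a contradiction.
\end{proof}

\section{The Stokes system}\label{secstokes}

In this section we prove Theorem \ref{main} (1). The variables dual to $(x',x'')$ are $(\xi,\eta)$, and vectors are split as $u=(u',u'')\in\C^2\times\C^{d-2}$.

\subsection{Reduction to an admissible symbol}
Fix $\Lambda,\tau>0$. The penalized form
\begin{equation}\label{penal}
\int_\Omega\big(|\nabla u|^2+\tau|\dv u|^2-\Lambda|u|^2\big)dx
\end{equation}
is negative definite on the span of the Stokes eigenfunctions with eigenvalues less than $\Lambda$. The algebraic tensor product $C_c^\infty(\omega)\otimes C_c^\infty(U)$ is dense in $H^1_0(\Omega)$. Hence there is a finite dimensional space $\mathcal V\subset C_c^\infty(U)$ such that \eqref{penal} is negative definite on a subspace of $C_c^\infty(\omega;\mathcal V^d)$ of dimension $N_S(\Lambda)$. We give $\mathcal V$ the scalar product of $L^2(\R^{d-2})$.

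For a bounded real function $g(\eta)$, let $[g]$ be the compression to $\mathcal V$ of the Fourier multiplier $g(D_{x''})$. As in the proof of the Berezin--Li--Yau inequality, Bessel's inequality applied to $e^{i\eta\cdot x''}\mathbf 1_U$ gives
\begin{equation}\label{bessel}
\tr[g]\le\frac{|U|}{(2\pi)^{d-2}}\int g\,d\eta\qquad\textrm{if }g\ge0.
\end{equation}
Put
$$
\kappa(\eta)=(\Lambda-|\eta|^2)_+,\qquad s(\eta)=\min\Big(\tau,\frac{\kappa(\eta)}{|\eta|^2}\Big),
$$
$$
K=[\kappa],\qquad S=[s],\qquad R_j=[s\eta_j],\qquad Z=[s|\eta|^2].
$$
We have $S>0$, because the Fourier transform of a non-zero element of $\mathcal V$ cannot vanish on a ball. For $\varepsilon>0$, the symbol of \eqref{penal} is bounded from below by
$$
(|\xi|^2-\kappa(\eta)-\varepsilon)|u|^2+s(\eta)|\xi\cdot u'+\eta\cdot u''|^2 .
$$
On $C_c^\infty(\omega;\mathcal V^d)$ the form \eqref{penal} is therefore at least $Q_\varepsilon[u]$, where $Q_\varepsilon=A+B-C_\varepsilon$ is the symbol on $\mathcal V^d$ given by
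\begin{align*}
\la A(\xi)u,u\ra&=|\xi|^2|u|^2+\la S(\xi\cdot u'),\xi\cdot u'\ra,\\
\la B(\xi)u,u\ra&=2\Re\sum_j\la R_ju''_j,\xi\cdot u'\ra,\\
\la C_\varepsilon u,u\ra&=\la(K+\varepsilon)u,u\ra-\sum_{j,k}\la[s\eta_j\eta_k]u''_j,u''_k\ra .
\end{align*}
Since $s|\eta|^2\le\kappa$, we have $C_\varepsilon\ge\varepsilon$. So $Q_\varepsilon$ is admissible, and Theorem \ref{planar} gives
\begin{equation}\label{NS}
N_S(\Lambda)\le\frac{|\omega|\vol(Q_\varepsilon)}{(2\pi)^2}.
\end{equation}

To compute the volume, split $u'$ into its components parallel and orthogonal to $\xi$. Then $|\xi|^2A(\xi)^{-1}$ acts as $(I+S)^{-1}$ on the parallel component and as the identity on the other $d-1$ components of $u$. The only non-zero blocks of $B(\xi)$ are $|\xi|R_j$, between the parallel component and $u''_j$. From \eqref{volformula} and $\int_\R(1+p^2)^{-1}dp=\pi$, we get
\begin{equation}\label{volS}
\frac1\pi\lim_{\varepsilon\to0}\vol(Q_\varepsilon)=(d-1)\tr K+\tr\Big((I+S)^{-1}\Big(K+\sum_jR_j^2\Big)\Big)-\tr Z .
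\end{equation}

\subsection{A trace inequality}
The first term on the right of \eqref{volS} accounts for the shear waves. The other two come from the pressure, and they involve matrices which do not commute. The next lemma shows that this works in our favour.

\begin{lemma}\label{traceineq}
$\tr\big((I+S)^{-1}(Z+\sum_jR_j^2)\big)\le\tr Z$.
\end{lemma}

\begin{proof}
The block matrix $\begin{pmatrix}S&R_j\\R_j&[s\eta_j^2]\end{pmatrix}$ is the compression of a non-negative multiplier. Hence $[s\eta_j^2]\ge R_jS^{-1}R_j$, and
$$
\tr Z-\tr\big((I+S)^{-1}Z\big)=\tr\big(S(I+S)^{-1}Z\big)\ge\sum_j\tr\big(S(I+S)^{-1}R_jS^{-1}R_j\big).
$$
Let $s_k>0$ be the eigenvalues of $S$, and let $r_{kl}$ be the entries of $R_j$ in an orthonormal eigenbasis. Since $|r_{kl}|=|r_{lk}|$,
\begin{align*}
\tr\big(S(I+S)^{-1}R_jS^{-1}R_j\big)-\tr\big((I+S)^{-1}R_j^2\big)
&=\sum_{k,l}|r_{kl}|^2\frac{s_k-s_l}{(1+s_k)s_l}\\
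&=\frac12\sum_{k,l}\frac{|r_{kl}|^2(s_k-s_l)^2}{(1+s_k)(1+s_l)s_ks_l}\ge0 .
\end{align*}
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Since $K-Z\ge0$, we have $\tr((I+S)^{-1}(K-Z))\le\tr(K-Z)$. By Lemma \ref{traceineq}, the right hand side of \eqref{volS} is at most $(d-1)\tr K+\tr(K-Z)$. Then \eqref{NS} and \eqref{bessel} give
$$
N_S(\Lambda)\le\frac{\pi|\Omega|}{(2\pi)^d}\int_{\R^{d-2}}\Big((d-1)\kappa+\big(\kappa-\tau|\eta|^2\big)_+\Big)d\eta .
$$
The space $\mathcal V$ no longer appears, and the integral of the second term tends to zero as $\tau\to\infty$. We conclude with the identity
\begin{equation}\label{ball}
\pi\int_{\R^{d-2}}(\Lambda-|\eta|^2)_+\,d\eta=v_d\Lambda^{d/2},
\end{equation}
obtained by slicing the ball of radius $\sqrt\Lambda$ into discs.
\end{proof}

\section{The Lam\'e system}\label{seclame}

The symbol of \eqref{lame} is
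$$
L_{a,b}(\zeta)=a\big(|\zeta|^2I-\zeta\zeta^T\big)+b\,\zeta\zeta^T,\qquad\zeta=(\xi,\eta).
$$
It is non-decreasing in $a$ and in $b$. Its eigenvalues are $a|\zeta|^2$, with multiplicity $d-1$, and $b|\zeta|^2$. Put $Q_\eta(\xi)=L_{a,b}(\xi,\eta)-\Lambda$.

\begin{proof}[Proof of Corollary \ref{guide}]
We have to show that $\nu(Q_\eta,\omega)\le f_\Lambda(\eta)$. For $\varepsilon>0$, let
$$
a'=\min\Big(a,\frac{\Lambda}{|\eta|^2+\varepsilon}\Big),\qquad b'=\min\Big(b,\frac{\Lambda}{|\eta|^2+\varepsilon}\Big),
$$
and $Q'(\xi)=L_{a',b'}(\xi,\eta)-\Lambda$. Then $Q'\le Q_\eta$. The quadratic part $L_{a',b'}(\xi,0)$ of $Q'$ is positive for $\xi\neq0$, and $Q'(0)<0$. So $Q'$ is admissible. Since $\Lambda/a'-|\eta|^2=\max(\Lambda/a-|\eta|^2,\varepsilon)$, and similarly for $b'$,
$$
\vol(Q')=\pi(d-1)\max\Big(\frac\Lambda a-|\eta|^2,\varepsilon\Big)+\pi\max\Big(\frac\Lambda b-|\eta|^2,\varepsilon\Big).
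$$
We apply Theorem \ref{planar} to $Q'$ and let $\varepsilon\to0$.
\end{proof}

The last step is P\'olya's tiling argument in the axial variables, written with Fourier series.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\Gamma\subset\R^{d-2}$ be a lattice of covolume $|U|$ such that the sets $U+z$, $z\in\Gamma$, are disjoint. Let $\Gamma^*=\{\eta:\eta\cdot\Gamma\subset2\pi\mathbb Z\}$, and fix $\vartheta\in\R^{d-2}$. For $u\in C_c^\infty(\Omega;\C^d)$, with partial Fourier transform $u_\eta\in C_c^\infty(\omega;\C^d)$ in $x''$, Poisson's formula reads
$$
\sum_{z\in\Gamma}e^{-i\vartheta\cdot z}u(x',x''+z)=\frac1{|U|}\sum_{\eta\in\vartheta+\Gamma^*}u_\eta(x')e^{i\eta\cdot x''}.
$$
The terms on the left have disjoint supports, so Parseval's formula on a period cell gives
$$
\int_\Omega\big(a|\nabla u|^2+(b-a)|\dv u|^2-\Lambda|u|^2\big)dx=\frac1{|U|}\sum_{\eta\in\vartheta+\Gamma^*}Q_\eta[u_\eta].
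$$
Each form $Q_\eta$ is non-negative on a subspace of codimension $\nu(Q_\eta,\omega)$. The left hand side is therefore non-negative on a subspace of $C_c^\infty(\Omega;\C^d)$ of codimension at most $\sum_\eta\nu(Q_\eta,\omega)$. By density and Corollary \ref{guide},
$$
N_L(\Lambda)\le\sum_{\eta\in\vartheta+\Gamma^*}f_\Lambda(\eta).
$$
We average in $\vartheta$ over a cell of $\Gamma^*$, whose volume is $(2\pi)^{d-2}/|U|$. Using \eqref{ball}, we obtain
$$
N_L(\Lambda)\le\frac{|U|}{(2\pi)^{d-2}}\int_{\R^{d-2}}f_\Lambda(\eta)\,d\eta=W_L(\Lambda).\qedhere
$$
\end{proof}

\begin{remark}
This proof uses only that the translates of $\Omega$ by $\Gamma$ tile $\omega\times\R^{d-2}$. It therefore covers the cylinders with oblique or curved ends $\{x'\in\omega,\ g(x')<x_3<g(x')+L\}$, with $g$ continuous. The Stokes inequality holds for them too, since $N_S\le N_L$ when $a=1$, and we can let $b\to\infty$.
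\end{remark}

\section*{A. Proof of Lemma \ref{factor}}

\begin{proof}
The real polynomial $\det A(1,p)$ has degree $2n$ and no real root, so it has $n$ roots in the upper half-plane. Hence the exponentially decaying solutions of $A(1,D_t)w=0$ on $t>0$ form a space of dimension $n$, which is invariant under $D_t$. If such a solution vanishes at $t=0$, its extension by zero is in $H^1(\R)$, and an integration by parts gives $\int\la A(1,p)\widehat w,\widehat w\ra\,dp=0$, so $w=0$. Thus $w\mapsto w(0)$ is an isomorphism onto $\C^n$, and the solutions are $e^{itP}w(0)$, for a matrix $P$ with spectrum in the upper half-plane. It satisfies $A_{22}P^2+2A_{12}P+A_{11}=0$, which gives
$$
A(1,p)=(A_{22}p+A_{22}P+2A_{12})(p-P).
$$
The rational function $(p-P^*)^{-1}A(1,p)(p-P)^{-1}$ therefore has no pole in $\Im p\ge0$. It is Hermitian for real $p$, so it has no pole at all, and it equals its limit $A_{22}$ at infinity. This proves the factorization for $\xi=(1,p)$, and the general case follows by homogeneity.
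\end{proof}

\section*{B. Proof of Lemma \ref{index}}

\begin{proof}
Since $\overline\partial(y\circ\varphi)=\overline{\varphi'}\,(\overline\partial y)\circ\varphi$, we may assume that $\omega=\mathbb D$.

For $k\in\mathbb Z$, let $\mathcal X^{(k)}$ be the space of scalar functions in $H^1(\mathbb D)$ whose trace contains only Fourier modes $e^{ij\theta}$ with $j\le k$. The operator $\overline\partial:H^1(\mathbb D)\to L^2(\mathbb D)$ is onto. The trace maps its kernel isomorphically onto the space of $H^{1/2}$ functions with only non-negative modes. So $\overline\partial:\mathcal X^{(-1)}\to L^2(\mathbb D)$ is an isomorphism, and $\overline\partial$ has index $k+1$ on $\mathcal X^{(k)}$.

Let $\Psi(\theta)$ be the unitary solution of $(D_\theta+h)\Psi=0$, $\Psi(0)=I$. Write $\Psi(2\pi)=e^{2\pi iH}$ with $H$ Hermitian and $0\le H<I$. Then $\Phi(\theta)=\Psi(\theta)e^{-i\theta H}$ is smooth, unitary and periodic, and
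$$
(D_\theta+h)(\Phi z)=\Phi(D_\theta-H)z .
$$
Let $\mathcal X$ consist of those $y\in H^1(\mathbb D;\C^r)$ for which $z=\Phi^{-1}y|_{\partial\mathbb D}$ has the form $\sum_{j\le0}z_je^{ij\theta}$. For such $y$, the integral in (1) equals $2\pi\sum_{j\le0}\la(j-H)z_j,z_j\ra\le0$.

The winding number of $\det\Phi$ is
$$
k=-\frac1{2\pi}\int_0^{2\pi}\tr h\,d\theta-\tr H .
$$
Write $\Phi=\Phi_0\,\mathrm{diag}(e^{ik\theta},1,\dots,1)$. The determinant of $\Phi_0$ has winding number zero, so the loop $\Phi_0$ is contractible and extends to a smooth map $\overline{\mathbb D}\to GL_r(\C)$. Then
$$
\mathcal X=\Phi_0\big(\mathcal X^{(k)}\times(\mathcal X^{(0)})^{r-1}\big).
$$
The operator $\Phi_0^{-1}(\overline\partial+g)\Phi_0$ differs from $\overline\partial$ by a bounded multiplication, which is compact from $H^1$ to $L^2$. Hence $\overline\partial+g$ is Fredholm on $\mathcal X$, of index $k+r$. Since $\tr H\le r$, this proves (2).
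\end{proof}

\end{document}
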